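\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,bm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Total positivity of periods of cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be the dimension of the space of cusp forms of weight $k$ and level one. We prove that any $d$ periods on this space are linearly independent, unless the functional equation relates two of them or forces one to vanish. The proof rests on a generalized Andreief identity. It shows that the completed $L$-functions of a natural basis, evaluated at real points to the right of the center, form a totally positive matrix. As a consequence, the Eisenstein series $E_k$ and any $d$ of the products $E_aE_{k-a}$ form a basis of modular forms.

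At level $N$ the same argument loses at most the genus of the modular curve. We deduce that cusp forms of every even weight on $\Gamma_0(N)$ are determined by their critical values exactly when $N\le 9$ or $N=11$.
\end{abstract}
\maketitle

\section{Introduction}

To a cusp form $f$ of even weight $k$ for $\SL_2(\bbZ)$ one attaches its \textit{periods}
\begin{equation}\label{eq:periods}
	r_n(f)=\int_0^{i\infty} f(\tau)\,\tau^n\,d\tau,\qquad n=0,1,\ldots,k-2.
\end{equation}
Up to elementary factors, these are the critical values $L(f,1),\ldots,L(f,k-1)$. They carry the rational structures of Eichler--Shimura theory. They also govern the linear relations among products of Eisenstein series and among double zeta values. See~\cite{Man,KZ} for the general theory and~\cite{GKZ,Bro} for the connection with zeta values.

Each $r_n$ is a linear functional on the space $S_k$ of such cusp forms, and the functional equation reads $r_{k-2-n}=(-1)^{n+1}r_n$. It is therefore enough to consider the indices in
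\begin{equation}\label{eq:Pk}
	\calP_k:=
	\begin{cases}
		\{0,1,\ldots,k/2-1\}, & k\equiv 0 \pmod 4,\\
		\{0,1,\ldots,k/2-2\}, & k\equiv 2 \pmod 4.
	\end{cases}
\end{equation}
This leaves about $k/2$ functionals on a space whose dimension $d$ is about $k/12$. The \textit{independence problem} for periods asks which sets of $d$ of them are bases of the dual space. The strongest answer one can hope for is that
\begin{equation}\label{eq:problem}
	\mbox{any $d$ of the periods $r_n$, $n\in\calP_k$, are linearly independent.}
\end{equation}

By the Eichler--Shimura theorem, the periods of either parity span the dual space, see~\cite{Man,KZ}. Fukuhara~\cite{Fuk07} exhibited an explicit basis of odd periods. Related bases, made of products of Eisenstein series, were found in~\cite{Fuk12,HST}, and bases of periods at levels $2$ and $4$ in~\cite{FY09,FY12}. Each of these results concerns a particular set of indices. For arbitrary indices, Xue~\cite{Xue} treated pairs of periods. Lei, Ni, and Xue~\cite{LNXodd,LNXeven} then treated triples of odd periods and, for each fixed $n$, sets of $n$ periods of the same parity in sufficiently large weight. Ni and Xue~\cite{NX} obtained results of the latter kind for twisted periods. To our knowledge,~\eqref{eq:problem} has remained open, even for indices of a single parity.

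Our main result is that~\eqref{eq:problem} holds in every weight, with no condition on the parities (see Section~\ref{ss:levelone}). More is true. The integers may be replaced by arbitrary real points, including points of the critical strip, and the points may be repeated. Moreover, in a natural basis of $S_k$ every minor of the resulting matrix of $L$-values is \textit{positive}.

The method comes from the theory of multiple orthogonal polynomials. To prove normality for Nikishin systems on the unit circle, Kozhan~\cite{Koz} applies the generalized Andreief identity of~\cite{KV} to a determinant whose entries are integrals. The outcome is a single integral of a product of two determinants, each of constant phase, and so it cannot vanish. We do the same with the determinant of periods. One factor becomes a Vandermonde determinant in the $j$-invariant, and the other a determinant of hyperbolic functions. The facts on total positivity that we need are classical~\cite{Kar}. The idea of controlling the vanishing of an $L$-function by the sign changes of a cusp form on the imaginary axis goes back to Mazur and Swinnerton-Dyer~\cite{MSD}, who used it at the central point in weight two.

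In Sections~\ref{ss:Eisenstein} and~\ref{ss:brackets} we apply the result to products of Eisenstein series and to the depth two brackets that arise for multiple zeta values. In Section~\ref{s:levelN} we pass to level $N$. There the analogue of~\eqref{eq:problem} holds whenever the modular curve has genus zero, and in general $d+g$ values determine a cusp form, where $g$ is the genus. Our argument does not reach twisted periods, for which the problem remains open.

\section{Preliminaries}
\subsection{Notation}
\hfill\\

Throughout, $k\ge2$ is even, $\bbH$ is the upper half-plane, and $q=e^{2\pi i\tau}$. For an interval $J\subseteq\bbR$ we write $J^m_<$ for the set of $\bm u\in J^m$ with $u_1<\ldots<u_m$.

Zeros of functions are counted with multiplicity unless they are called distinct. Given $\bm x=(x_1,\ldots,x_m)$ with $x_1\le\ldots\le x_m$, put
\begin{equation}\label{eq:Di}
	D_i\psi:=\psi^{(\rho_i)}(x_i),\qquad \rho_i:=\#\{h<i:\ x_h=x_i\}.
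\end{equation}
Thus $D_1\psi=\ldots=D_m\psi=0$ means that $x_1,\ldots,x_m$ are among the zeros of $\psi$. If the $x_i$ are distinct, then $D_i\psi=\psi(x_i)$.

We treat three cases in parallel, labeled by $\eps\in\{0,+,-\}$. Each has a kernel $K_\eps(x,u)$, which is entire in $x$ and is considered for $x\in I_\eps$, $u\in J_\eps$:
\begin{equation}\label{eq:kernels}
\begin{aligned}
	K_0(x,u)&:=e^{xu}, & I_0&:=\bbR, & J_0&:=\bbR,\\
	K_+(x,u)&:=2\cosh(u\sqrt x), & I_+&:=[0,\infty), & J_+&:=(0,\infty),\\
	K_-(x,u)&:=2\sinh(u\sqrt x)/\sqrt x, & I_-&:=[0,\infty), & J_-&:=(0,\infty).
\end{aligned}
\end{equation}

\subsection{Basics of cusp forms and their $L$-functions}\label{ss:basics}
\hfill\\

The standard facts in this section can be found in~\cite{DS,Ser}. Let $S_k(N)$ be the space of cusp forms of weight $k$ on $\Gamma_0(N)$. We call $f=\sum_{n\ge1} a_n(f)q^n$ \textit{real} if all $a_n(f)$ are real. The space $S_k(N)$ has a basis of real forms. Put
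\begin{equation}\label{eq:phi}
	\phi_f(u):=e^{ku/2}f\big(ie^u/\sqrt N\big),\qquad u\in\bbR.
\end{equation}
This function is real analytic, and it is real-valued exactly when $f$ is real. Since $f$ vanishes at the cusps $0$ and $\infty$, it decays faster than any exponential as $|u|\to\infty$. The completed $L$-function of $f$ is the entire function
\begin{equation}\label{eq:Lambda}
	\Lambda(f,s):=\Big(\frac{\sqrt N}{2\pi}\Big)^{s}\Gamma(s)L(f,s)=\int_\bbR \phi_f(u)\,e^{(s-k/2)u}\,du.
\end{equation}

The Fricke involution $(Wf)(\tau)=(-i\sqrt N\tau)^{-k}f(-1/(N\tau))$ acts on $S_k(N)$ and satisfies $\phi_{Wf}(u)=\phi_f(-u)$. Let $S_k^\pm(N)$ be its eigenspaces with eigenvalues $\pm1$, and let $S_k^0(N):=S_k(N)$. Each of these three spaces has a basis of real forms. For $f\in S_k^\eps(N)$ define the entire function
\begin{equation}\label{eq:Xi}
	\Xi_f^\eps(x):=\int_{J_\eps}K_\eps(x,u)\,\phi_f(u)\,du.
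\end{equation}
Its derivatives may be computed under the integral sign. Since $\phi_f$ is even for $\eps=+$ and odd for $\eps=-$, we have
\begin{equation}\label{eq:LambdaXi}
	\Lambda(f,k/2+z)=
	\begin{cases}
		\Xi_f^0(z), & \eps=0,\\
		\Xi_f^+(z^2), & \eps=+,\\
		z\,\Xi_f^-(z^2), & \eps=-.
	\end{cases}
\end{equation}
So $\Xi^\pm_f$ is the $L$-function with the symmetry of the functional equation divided out.

\subsection{Two facts about determinants}
\hfill\\

Both parts of the next lemma are known. Part \textit{(i)} is the identity from~\cite{KV,Koz}, which extends that of Andreief~\cite{And}. Part \textit{(ii)} is classical, see~\cite{Kar}. We include the short proofs.

\begin{lemma}\label{lem:det}
\begin{enumerate}[(i)]
	\item (The generalized Andreief identity) Let $1\le m\le n$, and let $\bm A$ be an $(n-m)\times n$ matrix, possibly empty. Let $\kappa_1,\ldots,\kappa_m$ and $\phi_1,\ldots,\phi_n$ be functions on an interval $J$ such that all products $\kappa_i\phi_l$ are integrable. Then
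	\begin{multline}\label{eq:Andreief}
		\det\begin{pmatrix}\bm A\\ \big(\int_J\kappa_i\phi_l\,du\big)_{i\le m,\,l\le n}\end{pmatrix}
		\\
		=\int_{J^m_<}\det\begin{pmatrix}\bm A\\ \big(\phi_l(u_h)\big)_{h\le m,\,l\le n}\end{pmatrix}
		\det\big(\kappa_i(u_h)\big)_{i,h\le m}\,d\bm u.
	\end{multline}

	\item (Exponential and hyperbolic determinants) Let $\eps\in\{0,+,-\}$, let $x_1\le\ldots\le x_m$ lie in $I_\eps$, and let $u_1<\ldots<u_m$ lie in $J_\eps$. Then
	\begin{equation}\label{eq:Kdet}
		\det\big(D_iK_\eps(\,\cdot\,,u_h)\big)_{i,h\le m}>0.
	\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} The left-hand side is linear in each of its last $m$ rows, so it equals
\begin{equation*}
	\int_{J^m}\kappa_1(u_1)\cdots\kappa_m(u_m)\,\det\begin{pmatrix}\bm A\\ \big(\phi_l(u_h)\big)\end{pmatrix}d\bm u.
\end{equation*}
Split $J^m$ into its $m!$ chambers and map each one onto $J^m_<$ by a permutation. The determinant is multiplied by the sign of that permutation, and summing gives~\eqref{eq:Andreief}.

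\textit{(ii)} By Rolle's theorem and induction, a nontrivial real combination of $n$ distinct real exponentials has at most $n-1$ real zeros. Suppose that the determinant in~\eqref{eq:Kdet} vanishes. Then a nontrivial real combination $\psi=\sum_h c_hK_\eps(\,\cdot\,,u_h)$ has $m$ zeros in $I_\eps$. This is impossible for $\eps=0$. For $\eps=+$ the function $\psi(z^2)$ would have at least $2m$ real zeros, and for $\eps=-$ the function $z\psi(z^2)$ would have at least $2m+1$. Both are nontrivial combinations of the $2m$ exponentials $e^{\pm u_hz}$, so this is impossible too.

The set of admissible $\bm u$ is connected, so the determinant has constant sign on it. To find the sign, write
\begin{equation*}
	K_\eps(x,u)=\sum_{n\ge0}\gamma_n\,x^nu^{\alpha n+\beta},\qquad \gamma_n>0,
\end{equation*}
where $(\alpha,\beta)=(1,0),(2,0),(2,1)$ for $\eps=0,+,-$, respectively. Take $u_h=\delta h$ and let $\delta\downarrow0$. By the Cauchy--Binet formula, the term of lowest order in $\delta$ is
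\begin{equation*}
	\gamma_0\cdots\gamma_{m-1}\,\det\big(D_i\,x^{l-1}\big)_{i,l\le m}\,\det\big(u_h^{\alpha(l-1)+\beta}\big)_{l,h\le m}.
\end{equation*}
The first determinant is a confluent Vandermonde determinant with nondecreasing nodes. The second equals $\prod_hu_h^\beta\prod_{h<h'}(u_{h'}^\alpha-u_h^\alpha)$. Both are positive.
\end{proof}

\section{Periods at level one}
\subsection{Main definitions}
\hfill\\

In this section $N=1$, $S_k:=S_k(1)$, and $d:=\dim S_k\ge1$. Here $Wf=i^kf$ for every $f$. Hence $S_k=S_k^\eps(1)$, with $\eps=+$ if $k\equiv0\pmod4$ and $\eps=-$ if $k\equiv2\pmod4$. We fix this $\eps$ and write $\Xi_f$ and $K$ for $\Xi_f^\eps$ and $K_\eps$. The periods~\eqref{eq:periods} are
\begin{equation}\label{eq:rLambda}
	r_n(f)=i^{\,n+1}\Lambda(f,n+1)=i^{\,n+1+k}\Lambda(f,k-1-n).
\end{equation}

\begin{definition}\label{def:admissible}
	A real number $s$ is admissible if $s>k/2$, or if $s=k/2$ and $k\equiv0\pmod4$.
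\end{definition}

Note that $k-1-n$ is admissible for every $n\in\calP_k$.

Let $E_a=1+O(q)$ be the Eisenstein series of even weight $a\ge4$, and put $E_0:=1$. Let $\Delta$ be the discriminant and $j=E_4^3/\Delta$. We have $k=12d+\ell$ with $\ell\in\{0,4,6,8,10,14\}$, and the forms
\begin{equation}\label{eq:basis}
	F_m:=\Delta^dE_\ell\,j^m=q^{d-m}+O(q^{d-m+1}),\qquad m=0,\ldots,d-1,
\end{equation}
are a basis of $S_k$.

The series $E_\ell$ is a monomial in $E_4$ and $E_6$. On the ray $\{it:t>1\}$ the functions $\Delta,E_4,E_6$ are positive, and $j$ increases from $1728$ to $\infty$. Therefore
\begin{equation}\label{eq:wy}
	\phi_{F_m}(u)=w(u)\,y(u)^m,\qquad u>0,
\end{equation}
where $w:=\phi_{F_0}$ is positive and $y(u):=j(ie^u)$ is increasing and greater than $1728$. On the arc
\begin{equation*}
	\mathcal A:=\{e^{i\theta}:\ \pi/3<\theta<\pi/2\}
\end{equation*}
of the unit circle, $F_0$ has no zeros and $j$ increases with $\theta$ from $0$ to $1728$.

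\subsection{Level one: any $d$ periods are independent}\label{ss:levelone}
\hfill\\

We first prove positivity of the determinants, and then read off the independence.

\begin{theorem}\label{thm:TP}
	Let $n\ge1$ and $0\le x_1\le\ldots\le x_n$.
	\begin{enumerate}[(i)]
		\item For all integers $0\le m_1<\ldots<m_n\le d-1$,
		\begin{equation*}
			\det\big(D_i\,\Xi_{F_{m_l}}\big)_{i,l\le n}>0.
		\end{equation*}
		\item Let $0\le p\le d-n$, and let $\tau_1,\ldots,\tau_p\in\mathcal A$ have strictly increasing arguments. Then
		\begin{equation*}
			\det\begin{pmatrix}
				\big(j(\tau_a)^m\big)_{a\le p,\ 0\le m<p+n}\\[1mm]
				\big(D_i\,\Xi_{F_m}\big)_{i\le n,\ 0\le m<p+n}
			\end{pmatrix}>0.
		\end{equation*}
	\end{enumerate}
	Consequently, suppose that $f\in S_k$ is nonzero, $a_1(f)=\ldots=a_v(f)=0$, $f$ has $p$ distinct zeros on $\mathcal A$, and $\Xi_f$ has $n$ zeros in $[0,\infty)$, where $v,p,n\ge0$. Then
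	\begin{equation}\label{eq:count}
		v+p+n\le d-1.
	\end{equation}
\end{theorem}

\begin{proof}
Put $\kappa_i(u):=D_iK(\,\cdot\,,u)$ and $J=(0,\infty)$. By~\eqref{eq:Xi} and~\eqref{eq:wy},
\begin{equation*}
	D_i\,\Xi_{F_m}=\int_J\kappa_i(u)\,w(u)\,y(u)^m\,du.
\end{equation*}

\textit{(i)} We use Lemma~\ref{lem:det}\textit{(i)} with $\bm A$ empty. The determinant equals
\begin{equation}\label{eq:integral}
	\int_{J^n_<}\ \prod_{h=1}^nw(u_h)\ \det\big(y(u_h)^{m_l}\big)_{h,l}\ \det\big(\kappa_i(u_h)\big)_{i,h}\,d\bm u.
\end{equation}
The last factor is positive by Lemma~\ref{lem:det}\textit{(ii)}. So is the middle one, because $y(u_h)^{m_l}=K_0\big(m_l,\log y(u_h)\big)$ and $y$ is increasing. The integrand is therefore positive.

\textit{(ii)} Now take $\bm A=\big(j(\tau_a)^m\big)$ in Lemma~\ref{lem:det}\textit{(i)}. Extract $w(u_h)$ from each of the last $n$ rows of the first determinant in the integrand. What remains is the Vandermonde determinant with the nodes
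\begin{equation*}
	j(\tau_1)<\ldots<j(\tau_p)<y(u_1)<\ldots<y(u_n).
\end{equation*}
These are in increasing order because $j(\tau_p)<1728<y(u_1)$. Again the integrand is positive.

It remains to prove~\eqref{eq:count}. By~\eqref{eq:basis} we have $v\le d-1$ and $f=\sum_{m<d-v}c_mF_m$. Suppose that $p+n\ge d-v$. After discarding some zeros we may assume that $p+n=d-v$. Since $F_0(\tau_a)\neq0$, the condition $f(\tau_a)=0$ means $\sum_mc_mj(\tau_a)^m=0$. Hence the vector $(c_m)$ lies in the kernel of the matrix in \textit{(ii)}, or of a Vandermonde matrix if $n=0$. Thus $f=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
	\begin{enumerate}[(i)]
		\item Let $s_1<\ldots<s_d$ be admissible. Then
		\begin{equation*}
			\det\big(\Lambda(F_{l-1},s_i)\big)_{i,l\le d}>0.
		\end{equation*}
		In particular, $f\mapsto\big(L(f,s_1),\ldots,L(f,s_d)\big)$ is an isomorphism from $S_k$ onto $\bbC^d$.
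		\item Any $d$ or fewer of the periods $r_n$, $n\in\calP_k$, are linearly independent.
		\item Let $s_0<\ldots<s_d$ be admissible. Up to a scalar, there is exactly one relation $\sum_{i=0}^d c_iL(\,\cdot\,,s_i)=0$ on $S_k$. It can be normalized so that $(-1)^ic_i>0$ for all $i$.
	\end{enumerate}
\end{theorem}

\begin{proof}
\textit{(i)} The numbers $x_i=(s_i-k/2)^2$ increase strictly. By~\eqref{eq:LambdaXi}, $\Lambda(f,s_i)$ equals $\Xi_f(x_i)$ if $\eps=+$ and $(s_i-k/2)\,\Xi_f(x_i)$ if $\eps=-$. In the second case $s_i-k/2>0$ by admissibility. So the claim follows from Theorem~\ref{thm:TP}\textit{(i)} with $n=d$. By~\eqref{eq:Lambda}, $L(f,s_i)$ is a positive multiple of $\Lambda(f,s_i)$, with a factor independent of $f$.

\textit{(ii)} By~\eqref{eq:rLambda}, each $r_n$ is a nonzero multiple of $\Lambda(\,\cdot\,,k-1-n)$. The points $k-1-n$ are distinct and admissible. Add further admissible points until there are $d$ of them, and apply \textit{(i)}.

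\textit{(iii)} By \textit{(i)}, all $d\times d$ minors of the $(d+1)\times d$ matrix $\big(L(F_{l-1},s_i)\big)$ are positive. Its left kernel is therefore a line. By Cramer's rule, this line is spanned by the vector of these minors taken with alternating signs.
\end{proof}

Part \textit{(ii)} is the statement~\eqref{eq:problem}.

\begin{remark}
	The bound~\eqref{eq:count} is sharp. Any $d-1$ points of $[0,\infty)$, repetitions allowed, impose $d-1$ linear conditions on $\Xi_f$. Some nonzero $f$ satisfies them, and by~\eqref{eq:count} its function $\Xi_f$ has no other zeros in $[0,\infty)$. In particular, the largest order of vanishing of $L(f,s)$ at $s=k/2$ over all nonzero $f\in S_k$ is $2d-2$ if $k\equiv0\pmod4$, and $2d-1$ if $k\equiv2\pmod4$.
\end{remark}

Theorem~\ref{thm:main} also has a consequence for a single eigenform. Its hypothesis is expected to hold always, by Maeda's conjecture.

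\begin{corollary}\label{cor:Q}
	Let $f\in S_k$ be a normalized Hecke eigenform whose coefficients generate a field of degree $d$. Let $n_1<\ldots<n_d\le k-1$ be admissible integers of the same parity. Then $\Lambda(f,n_1),\ldots,\Lambda(f,n_d)$ are linearly independent over $\bbQ$.
\end{corollary}

\begin{proof}
We use the theorem of Manin and Shimura~\cite{Man,Shi}. For each parity and each normalized eigenform $h$, it provides a number $\omega(h)\ne0$ with the following property. For $1\le n\le k-1$ of that parity, $\Lambda(h,n)/\omega(h)$ is algebraic, and any automorphism $\sigma$ of $\overline\bbQ$ maps it to $\Lambda(h^\sigma,n)/\omega(h^\sigma)$.

A rational relation among the $\Lambda(f,n_i)$ therefore holds for all conjugates of $f$. These conjugates form a basis of $S_k$, so the relation is trivial by Theorem~\ref{thm:main}\textit{(i)}.
\end{proof}

\subsection{Level one: any $d$ products of Eisenstein series are independent}\label{ss:Eisenstein}
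\hfill\\

Let $M_k=\bbC E_k\oplus S_k$ be the space of all modular forms of weight $k$. Let $\langle\,\cdot\,,\cdot\,\rangle$ be the Petersson product, and let $[\,\cdot\,,\cdot\,]_\nu$ be the Rankin--Cohen bracket. We need two classical formulas, in which $f\in S_k$ is a normalized Hecke eigenform.

The first is due to Rankin~\cite{Ran}, see also~\cite{KZ}. For even $4\le a\le b$ with $a+b=k$,
\begin{equation}\label{eq:Rankin}
	\langle f,E_aE_b\rangle=\gamma_a\,L(f,k-1)\,L(f,b),\qquad
	\gamma_a:=-\frac{2a}{B_a}\,\frac{(k-2)!}{(4\pi)^{k-1}\zeta(b)},
\end{equation}
where $B_a$ is the Bernoulli number. Note that $(-1)^{a/2}\gamma_a>0$. The case $a=b$ is included. Indeed, $fE_a$ is a cusp form of weight $k+a$, so the integral obtained by unfolding $E_b$ converges absolutely for $b>2$.

The second is due to Zagier~\cite{Zag}. For $\nu\ge1$ and even $4\le a<b$ with $a+b+2\nu=k$, the bracket $[E_a,E_b]_\nu$ lies in $S_k$, and
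\begin{equation}\label{eq:Zagier}
	\langle f,[E_a,E_b]_\nu\rangle=\gamma_{a,\nu}\,L(f,k-1-\nu)\,L(f,b+\nu),
\end{equation}
where $\gamma_{a,\nu}\ne0$ does not depend on $f$.

In both formulas the first $L$-value is taken at a point greater than $k/2+1$. There the Euler product converges absolutely, so this value is nonzero. The second $L$-value is taken at an admissible point.

\begin{theorem}\label{thm:Eisenstein}
	Let all the $a_i$ below be even.
	\begin{enumerate}[(i)]
		\item If $4\le a_1<\ldots<a_d\le k/2$, then $E_k$ and the $d$ products $E_{a_i}E_{k-a_i}$ form a basis of $M_k$.
		\item If $4\le a_0<\ldots<a_d\le k/2$ and $a_{i}-a_{i-1}\equiv2\pmod4$ for $i=1,\ldots,d$, then the $d+1$ products $E_{a_i}E_{k-a_i}$ form a basis of $M_k$.
		\item If $\nu\ge1$ and $4\le a_1<\ldots<a_d<k/2-\nu$, then the $d$ brackets $[E_{a_i},E_{k-2\nu-a_i}]_\nu$ form a basis of $S_k$.
	\end{enumerate}
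\end{theorem}

\begin{proof}
In each case the number of forms equals the dimension, and the forms have real coefficients once the brackets are suitably normalized. So it suffices to exclude real linear relations.

\textit{(i)} Suppose that $cE_k+\sum_ic_iE_{a_i}E_{k-a_i}=0$. Take the Petersson product with a normalized eigenform $f$. Using $\langle f,E_k\rangle=0$ and~\eqref{eq:Rankin}, and dividing by $L(f,k-1)$, we get
\begin{equation}\label{eq:relation}
	\sum_ic_i\,\gamma_{a_i}\,L(f,k-a_i)=0.
\end{equation}
The eigenforms span $S_k$, so~\eqref{eq:relation} holds for all $f\in S_k$. Theorem~\ref{thm:main}\textit{(i)} gives $c_i=0$ for all $i$, and then $c=0$.

\textit{(ii)} A nontrivial relation $\sum_ic_iE_{a_i}E_{k-a_i}=0$ again leads to~\eqref{eq:relation}, now with $d+1$ terms. By Theorem~\ref{thm:main}\textit{(iii)}, the numbers $c_i\gamma_{a_i}$ are nonzero and alternate in sign. The $\gamma_{a_i}$ also alternate in sign, by the congruence condition. Hence all $c_i$ are nonzero and have the same sign. But the constant term of the relation is $\sum_ic_i=0$, a contradiction.

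\textit{(iii)} Argue as in \textit{(i)}, with~\eqref{eq:Zagier} in place of~\eqref{eq:Rankin}.
\end{proof}

\begin{remark}
	The congruence condition in \textit{(ii)} cannot be dropped. For $k=18$ we have $d=1$ and $E_4E_{14}=E_8E_{10}$.
\end{remark}

\subsection{Level one: any $d$ depth two brackets can be eliminated}\label{ss:brackets}
\hfill\\

For odd $a,b\ge3$ put $P_{a,b}(x,y):=x^{a-1}y^{b-1}-x^{b-1}y^{a-1}$ and
\begin{equation*}
	Q_{a,b}(x,y):=P_{a,b}(x,y)+P_{a,b}(y-x,x)-P_{a,b}(y-x,y).
\end{equation*}
This polynomial represents the depth two part of the bracket $[\sigma_a,\sigma_b]$ of two generators of the motivic Lie algebra of multiple zeta values, see~\cite{Bro}. The linear relations among these polynomials are known from the work of Ihara and Takao and from~\cite{Sch,GKZ}, see also~\cite{Bro}. With $a$ running over the odd integers $3\le a<k/2$, one has $\sum_ac_aQ_{a,k-a}=0$ if and only if
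\begin{equation}\label{eq:IT}
	c_a=(-1)^{(a-1)/2}\binom{k-2}{a-1}\Lambda(f,a)\quad\mbox{for some } f\in S_k.
\end{equation}
The first example is $Q_{3,9}=3\,Q_{5,7}$.

\begin{corollary}\label{cor:brackets}
	Delete any $d$ of the polynomials $Q_{a,k-a}$, $3\le a<k/2$, $a$ odd. The remaining ones are a basis of the space spanned by all of them.
\end{corollary}

\begin{proof}
We have $\Lambda(f,a)=\pm\Lambda(f,k-a)$, and the points $k-a$ are admissible. By Theorem~\ref{thm:main}\textit{(i)} and~\eqref{eq:IT}, the coefficients $c_a$ at the $d$ deleted indices can be prescribed arbitrarily, and they determine the relation. So each deleted polynomial is a combination of the remaining ones, and the remaining ones satisfy no nontrivial relation.
\end{proof}

\section{Periods at higher level}\label{s:levelN}
\subsection{Main definitions}
\hfill\\

Now let $N\ge2$. Let $X^0$ be the modular curve $X_0(N)$, and let $X^+=X^-$ be its quotient by the Fricke involution $w_N:\tau\mapsto-1/(N\tau)$. For $\eps\in\{0,+,-\}$ put
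\begin{equation*}
	d_\eps:=\dim S_k^\eps(N),\qquad g_\eps:=\mbox{genus of }X^\eps.
\end{equation*}
Let $\mu=N\prod_{p\mid N}(1+1/p)$ be the index of $\Gamma_0(N)$ in $\SL_2(\bbZ)$.

In positive genus there is no basis like~\eqref{eq:basis}. The following lemma takes its place.

\begin{lemma}\label{lem:axis}
	Let $f\in S_k^\eps(N)$ be nonzero. Then $\phi_f$ has at most $d_\eps-1+g_\eps$ distinct zeros in $J_\eps$. It also has at most $k\mu/12-2$ distinct zeros in $\bbR$.
\end{lemma}

\begin{proof}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. If $\gamma\in\SL_2(\bbZ)$ maps $it$ to $it'$ with $t,t'>0$, then $\gamma\in\{\pm I,\pm S\}$. Indeed, after composing with $S$ we may assume that $t,t'\ge1$, and then the claim follows from the description of the standard fundamental domain.

Since $S\notin\Gamma_0(N)$, the map $u\mapsto ie^u/\sqrt N$ sends $\bbR$ injectively to $X^0$ and avoids the branch points of $\bbH\to X^0$. The involution $w_N$ acts on this line by $u\mapsto-u$. Hence the same two statements hold for $(0,\infty)$ and $X^\pm$.

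Let $u_1,\ldots,u_\nu\in J_\eps$ be distinct zeros of $\phi_f$, and let $P_1,\ldots,P_\nu$ be the corresponding distinct points of $X^\eps$. Let $h$ be a meromorphic function on $X^\eps$ with at most simple poles at these points and no other poles. The form $f$ vanishes at every point of $\bbH$ above each $P_i$, and the covering is unramified there. So $fh$ is holomorphic on $\bbH$. It vanishes at the cusps and transforms in the same way as $f$, so $fh\in S_k^\eps(N)$. By Riemann's inequality, such functions $h$ form a space of dimension at least $\nu+1-g_\eps$. Thus $d_\eps\ge\nu+1-g_\eps$.

For the second claim we use the valence formula, which says that $f$ has $k\mu/12$ zeros on $X_0(N)$. Each of the two distinct cusps $0$ and $\infty$ contributes at least one to this count, and so does each zero of $\phi_f$.
\end{proof}

\subsection{Level $N$: the loss is at most the genus}
\hfill\\

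The next proof repeats that of Theorem~\ref{thm:TP}, with the Vandermonde determinant replaced by a diagonal one. It is the usual argument for the variation diminishing property of a totally positive kernel~\cite{Kar}.

\begin{theorem}\label{thm:levelN}
	Let $N\ge2$ and $\eps\in\{0,+,-\}$.
	\begin{enumerate}[(i)]
		\item For every nonzero $f\in S_k^\eps(N)$, the function $\Xi_f^\eps$ has at most $d_\eps-1+g_\eps$ zeros in $I_\eps$.
		\item For every nonzero $f\in S_k(N)$, the function $\Lambda(f,\cdot\,)$ has at most $k\mu/12-2$ real zeros.
		\item Suppose that $g_\eps=0$, and let $x_1\le\ldots\le x_{d_\eps}$ lie in $I_\eps$. Then the functionals $f\mapsto D_i\,\Xi_f^\eps$ form a basis of the dual space of $S_k^\eps(N)$.
	\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=f_1+if_2$ with $f_1,f_2\in S_k^\eps(N)$ real. A real zero of $\Xi_f^\eps$ is a zero of both $\Xi^\eps_{f_1}$ and $\Xi^\eps_{f_2}$, with at least the same multiplicity. So we may assume that $f$ is real.

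By Lemma~\ref{lem:axis}, $\phi_f$ has a finite number $\nu$ of distinct zeros in $J_\eps$. They cut $J_\eps$ into open intervals $U_1<\ldots<U_{\nu+1}$. Let $\phi_l$ be equal to $|\phi_f|$ on $U_l$ and to zero elsewhere, and put
\begin{equation*}
	\psi_l(x):=\int_{J_\eps}K_\eps(x,u)\,\phi_l(u)\,du.
\end{equation*}
Then $\Xi_f^\eps=\sum_l\pm\psi_l$ for a suitable choice of signs.

Take $u_1<\ldots<u_{\nu+1}$ in $J_\eps$. If $u_h\in U_h$ for every $h$, then the matrix $\big(\phi_l(u_h)\big)$ is diagonal with positive diagonal entries. Otherwise some $U_l$ contains none of the points, and the matrix has a zero column. Hence, for any $x_1\le\ldots\le x_{\nu+1}$ in $I_\eps$, Lemma~\ref{lem:det} gives
\begin{equation*}
	\det\big(D_i\psi_l\big)=\int_{U_1\times\ldots\times U_{\nu+1}}\ \prod_{h}|\phi_f(u_h)|\ \det\big(D_iK_\eps(\,\cdot\,,u_h)\big)\,d\bm u>0.
\end{equation*}
So no nontrivial combination of the $\psi_l$ has $\nu+1$ zeros in $I_\eps$. In particular, $\Xi_f^\eps$ has at most $\nu$ zeros there.

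Now \textit{(i)} follows from the first bound of Lemma~\ref{lem:axis}. Part \textit{(ii)} follows from the second bound, with $\eps=0$ and~\eqref{eq:LambdaXi}. In \textit{(iii)}, the $d_\eps$ functionals have no common nonzero kernel vector by \textit{(i)}, so they form a basis.
\end{proof}

For $N\ge2$, the curve $X_0(N)$ has genus zero when $N\le10$ or $N\in\{12,13,16,18,25\}$. For these levels, the values of $\Lambda(f,\cdot\,)$ at any $\dim S_k(N)$ distinct real points are independent coordinates on $S_k(N)$. The case $\eps=\pm$ gives the corresponding statement for the Fricke eigenspaces whenever $X_0(N)/w_N$ has genus zero. This covers, for example, all primes $N\le31$ and $N=41,47,59,71$.

\begin{remark}
	The genus cannot be removed from Theorem~\ref{thm:levelN}\textit{(i)}. Let $N=11$ and $k=4$, so that $d_0=2$ and $g_0=1$. Put $h=\eta(\tau)^2\eta(11\tau)^2$ and $\vartheta=\sum_{m,n\in\bbZ}q^{m^2+mn+3n^2}$. The forms $h^2$ and $h\vartheta^2$ are a basis of $S_4(11)$, and both are fixed by $W$. Thus $\Lambda(f,1)=\Lambda(f,3)$ for all $f\in S_4(11)$. A nonzero $f$ with $\Lambda(f,1)=0$ then has $2=d_0-1+g_0$ real zeros of $\Lambda(f,\cdot\,)$.
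\end{remark}

\subsection{Levels $N\le9$ and $N=11$: critical values determine cusp forms}
\hfill\\

At level one, a cusp form is determined by its critical values of either parity. We can now list all the levels at which this remains true, and all the levels at which the full set of critical values suffices.

\begin{theorem}\label{thm:critical}
	Let $N\ge1$.
	\begin{enumerate}[(i)]
		\item The map $f\mapsto\big(L(f,1),\ldots,L(f,k-1)\big)$ is injective on $S_k(N)$ for every even $k$ if and only if $N\le9$ or $N=11$.
		\item Restrict this map to the values at even integers, or to the values at odd integers. In either case it is injective on $S_k(N)$ for every even $k$ if and only if $N\le5$.
	\end{enumerate}
\end{theorem}

\begin{proof}
We have $\mu\le12$ exactly when $N\le9$ or $N=11$, and $\mu\le6$ exactly when $N\le5$. Since $S_k(1)\subseteq S_k(2)$, we may assume that $N\ge2$ when proving injectivity.

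If $\mu\le12$ and $f\ne0$, then $\Lambda(f,\cdot\,)$ has at most $k-2$ real zeros by Theorem~\ref{thm:levelN}\textit{(ii)}. So it cannot vanish at all $k-1$ critical integers. If $\mu\le6$, it has at most $k/2-2$ real zeros, while there are $k/2-1$ even and $k/2$ odd critical integers.

Conversely, $\dim S_k(N)=k\mu/12+O(1)$ as $k\to\infty$. For large $k$ this exceeds $k-1$ if $\mu>12$, and it exceeds $k/2$ if $\mu>6$. The maps then cannot be injective.
\end{proof}

\begin{remark}
	We do not know whether the analogue of~\eqref{eq:problem} holds for the twisted periods of~\cite{NX}. The twist of a form of level one by a character of conductor $D$ has level $D^2$. These twists fill only a small subspace of the cusp forms of that level, so counting zeros on the modular curve, as in Lemma~\ref{lem:axis}, gives a bound that is too weak.
\end{remark}

\end{document}
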